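\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\e}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
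\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\codim}{codim}

\title{A Comparison of Induced Complexes on Affine Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any connected affine algebraic group over $\overline{\F}_p$ and $\LL$ any multiplicative local system on a Cartan subgroup. We induce $\LL$ to $G$ through a connected solvable subgroup to which it extends. We prove that the result is an intersection cohomology complex if and only if the subgroup has the largest possible dimension, and that all such subgroups give the same complex. For a reductive group over $\overline{\F}_p[\e]/(\e^r)$, we deduce that the complexes of Lusztig and G\'erardin are isomorphic exactly when $\LL$ is generic, with no condition on $p$. Kim proved one implication for $p\geq r$. For non-generic $\LL$ we determine the subgroups which take the place of the Borel subgroup.
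\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a general form of the comparison theorem of Kim \cite{Kim}. We begin with his setting. Let $\kk=\overline{\F}_p$, and let $\bG\supset\bB\supset\bT$ be a connected reductive group, a Borel subgroup and a maximal torus. For $r\geq2$ their groups of points over $\kk[\e]/(\e^r)$ are algebraic groups $G_r\supset B_r\supset T_r$ over $\kk$. Write $G_r^i$ for the kernel of reduction modulo $\e^i$, and put $B_r^i=B_r\cap G_r^i$ and
\[
I_r=T_r\,B_r^{\lfloor r/2\rfloor}\,G_r^{\lceil r/2\rceil}.
\]
A multiplicative local system $\LL$ on $T_r$ extends to both $B_r$ and $I_r$. Inducing these extensions gives two complexes $K_{B_r}$ and $K_{I_r}$ on $G_r$. The second is a geometric form of a character of G\'erardin \cite{Ge}.

Lusztig conjectured in \cite[Section 8]{L1} that $K_{B_r}$ is an intersection cohomology complex up to shift when $\LL$ is generic. In \cite{L2} he approached this by comparing it with $K_{I_r}$, and he carried out the comparison for $r\leq4$. Kim \cite{Kim} proved $K_{B_r}\simeq K_{I_r}$ for every $r$, assuming that $\LL$ is generic, that $p\geq r$, and that $\Lie\bG$ has a non-degenerate invariant symmetric form.

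The subject has since been extended to Moy--Prasad quotients of parahoric subgroups. Bezrukavnikov and Chan \cite{BC} proved Lusztig's conjecture under a genericity condition which agrees with his when $p$ is not a torsion prime for the dual root datum. Ivanov, Nie and Yu \cite{INY} allowed non-generic $\LL$. From a Howe factorization they construct a subgroup analogous to $I_r$, and they show that induction from it gives an intersection cohomology complex, which agrees with an iterated induction of \cite{BC}. They need $p$ to be odd and large enough for the factorization to exist. For small $p$ there are recent results on the corresponding representations \cite{LNY,Ta}.

We show that the comparison and the intersection cohomology property hold for every connected affine algebraic group, every $p$ and every $\LL$, provided that the inducing subgroup has the largest possible dimension. We also show that this proviso is necessary for the intersection cohomology property (Theorem \ref{main}). For $G_r$ we compute the largest dimension. As a result, the theorem of Kim and the conjecture of Lusztig hold in every characteristic, and both fail for every non-generic $\LL$ (Theorem \ref{jet}).

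\section{Notations and the main theorem}

Algebraic groups are smooth and affine over $\kk$, and subgroups are closed and reduced. We use $\Ql$-sheaves with $\ell\neq p$ and omit Tate twists. A variety and its perfection have the same \'etale sheaves, so we allow morphisms between perfections. We write pullbacks as substitutions, as in $\LL(x^{-1}gx)$. A \emph{multiplicative} local system on a connected group is a rank one local system $\LL$ of finite order with $\LL(xy)\simeq\LL(x)\otimes\LL(y)$. We fix a non-trivial character $\psi$ of $\F_p$ and write $\LL_\psi$ for the Artin--Schreier sheaf.

An \emph{IC complex} on an irreducible variety $X$ is the intermediate extension $\IC(X,\E)$ of $\E[\dim X]$, where $\E$ is a local system with finite monodromy on a smooth dense open subset. It is a direct sum of simple perverse sheaves with support $X$. A complex is \emph{semisimple} if it is a direct sum of shifts of simple perverse sheaves.

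Let $G$ be a connected algebraic group of dimension $d$, not necessarily reductive. Let $S$ be a maximal torus, $C=Z_G(S)$ the corresponding Cartan subgroup and $W=N_G(S)/C$. Fix a multiplicative local system $\LL$ on $C$, and let $W_\LL$ be its stabilizer in $W$.

\begin{definition}
A subgroup $H\subset G$ is \emph{subordinate} if it is connected and solvable, contains $C$, and carries a multiplicative local system $\LL_H$ extending $\LL$. A \emph{polarization} is a subordinate subgroup of the largest possible dimension.
\end{definition}

Polarizations exist because $C$ is subordinate. The extension $\LL_H$ is unique by Lemma \ref{basic} below. For a connected subgroup $H$ put
\[
\tilde G_H=\{(g,xH)\in G\times G/H\mid x^{-1}gx\in H\},\qquad \pi(g,xH)=g.
\]
This variety is smooth and irreducible of dimension $d$. If $H$ is subordinate, then $\LL_H(x^{-1}gx)$ descends to a local system $\tilde\LL_H$ on $\tilde G_H$, since it is constant along the cosets of $H$. We define
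\[
K_H=K_H^G=\pi_!\tilde\LL_H .
\]

Call $s\in S$ \emph{regular} if no non-zero weight of $S$ on $\Lie G$ takes the value $1$ at $s$. Let $G^\reg$ be the dense open set of elements whose semisimple part is conjugate to a regular element of $S$. The restriction $\E=K_C|_{G^\reg}$ is a local system of rank $|W|$ with finite monodromy (Lemma \ref{regular}).

\begin{theorem}\label{main}
Let $G$, $p$ and $\LL$ be arbitrary, and let $H$ be subordinate.
\begin{enumerate}
\item[(a)] If $H$ is a polarization, then $K_H[d]\simeq\IC(G,\E)$. In particular $K_H\simeq K_{H'}$ for any two polarizations $H,H'$. The perverse sheaf $K_H[d]$ is simple if and only if $W_\LL=1$.
\item[(b)] If $H$ is not a polarization, then $K_H$ is not semisimple. In particular $K_H[d]$ is not an IC complex.
\end{enumerate}
\end{theorem}

The theorem applies to all Moy--Prasad quotients. We make it explicit for the groups of the introduction, allowing mixed characteristic as well. Let $\OO$ be a complete discrete valuation ring with residue field $\kk$ and uniformizer $\e$, and let $\bG\supset\bB\supset\bT$ be split over $\OO$, with positive roots $\Phi^+$. Define $G_r,B_r,T_r,I_r$ as before, using $\OO_r=\OO/\e^r$ and the Greenberg functor. The Teichm\"uller lift $S$ of $\bT(\kk)$ is a maximal torus of $G_r$, with centralizer $T_r$.

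For a root $\alpha$, let $c_\alpha$ be the least $c\in\{1,\dots,r\}$ such that $(\alpha^\vee)^*\LL$ is trivial on $1+\e^c\OO_r$. We call $\LL$ \emph{generic} if $c_\alpha=r$ for all $\alpha$. In the setting of \cite{Kim} this says that the element $A_{r-1}$ is regular semisimple.

\begin{theorem}\label{jet}
Let $G=G_r$ with $r\geq2$, and let $p$ and $\LL$ be arbitrary.
\begin{enumerate}
\item[(a)] A subordinate subgroup is a polarization if and only if its codimension is $\sum_{\alpha\in\Phi^+}c_\alpha$.
\item[(b)] The following are equivalent:
\begin{enumerate}
\item[(i)] $\LL$ is generic;
\item[(ii)] $K_{B_r}\simeq K_{I_r}$;
\item[(iii)] $K_{B_r}[d]$ is an IC complex;
\item[(iv)] $K_{I_r}[d]$ is an IC complex.
\end{enumerate}
\end{enumerate}
\end{theorem}

Up to a common shift, the main theorem of \cite{Kim} is the implication (i)$\Rightarrow$(ii) for $\OO=\kk[[\e]]$ and $p\geq r$.

\section{Strategy to prove the main theorem}

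We argue by induction on $\dim G$, considering the normal unipotent subgroups $A$ to which $\LL$ extends. Suppose that the extension to one of them is not $G$-invariant. In Section \ref{sec:exchange} we show that a polarization can be exchanged for one containing $A$ without changing $K_H$. The new polarization lies in the stabilizer of the extension, which is a smaller group. In Section \ref{sec:fourier} we show that induction from this stabilizer is a Fourier transform, and so preserves the IC property.

If all these extensions are invariant, the unipotent radical of $G$ behaves like a Heisenberg group. In Section \ref{sec:heis} we induce first to a Borel subgroup of $G$, which is again a Fourier transform, and then to $G$, which is a proper direct image. Hence $K_H$ is semisimple. A bound on its endomorphisms then shows that every summand has full support.

Polarizations and their exchange come from Kirillov's orbit method \cite{Ki}. The reduction to a Heisenberg case is due to Boyarchenko and Drinfeld \cite{BD} for unipotent groups. Deshpande carried it over to general groups \cite{D1} and developed character sheaves on solvable groups \cite{D2}. Here the torus $S$ lets us control the Heisenberg case when $G$ is not solvable. The bound on endomorphisms follows Lusztig's method for reductive groups \cite{L0}, and the vanishing along affine fibres in Section \ref{sec:exchange} is of the kind used in \cite{L2,Kim}.

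\section{Some lemmas}

We often check statements on trace functions. The words ``for large $q$'' mean for all powers $q$ of a suitable $q_0$ such that the data are defined over $\F_{q_0}$, and $F$ is the Frobenius map for $\F_q$. We normalize trace functions to take the value $1$ at the identity. By Chebotarev's theorem, a rank one local system of finite order on a smooth connected variety is determined by its trace functions for large $q$. On a group, it is multiplicative if and only if these are characters. A multiplicative local system defined over $\F_q$ is trivialized by the Lang covering, so it is trivial as soon as its trace function for that one $q$ is trivial. We write $\chi$ for the trace function of $\LL$ and of its extensions.

Choose a cocharacter $\mu$ of $S$ which is not orthogonal to any non-zero weight of $S$ on $\Lie G$. For a subgroup $E$ normalized by $S$, put $E_0=E\cap C$, and let $E_\pm$ be the subgroup of elements contracted to $1$ under conjugation by $\mu^{\pm1}$. The groups $E_\pm$ are connected and unipotent. If $E$ is connected and solvable, then $E_0$ is connected and multiplication $E_-\times E_0\times E_+\to E$ is an isomorphism of varieties \cite[Section 2.1]{CGP}. Let $\pr$ be the projection to $E_0$.

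\begin{lemma}\label{basic}
Let $H$ be a connected solvable subgroup containing $C$.
\begin{enumerate}
\item[(a)] If $E\subset H$ is normalized by $S$, then $E=E^\circ E_0$. So $E$ is connected if $E_0$ is.
\item[(b)] For large $q$, every character of $H^F$ is trivial on $H_\pm^F$. Hence $H$ is subordinate if and only if $\chi$ extends to a character of $H^F$ for large $q$, and then $\LL_H=\pr^*\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $y\in E$, the commutators $ysy^{-1}s^{-1}$ with $s\in S$ lie in $E^\circ$. So $ySy^{-1}$ is a maximal torus of $E^\circ S$ and is conjugate to $S$ under $E^\circ$. Now use $N_H(S)=C$ \cite[10.6]{Bo}.

(b) Take a regular $s\in S^F$. Its centralizer in $H_\pm$ is connected with zero Lie algebra \cite[9.1, 9.3]{Bo}, hence trivial. So $u\mapsto u^{-1}sus^{-1}$ is injective on the finite set $H_\pm^F$, and every element of $H_\pm^F$ is a commutator in $H^F$. The rest follows from $H^F=H_-^FC^FH_+^F$.
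\end{proof}

A connected unipotent subgroup $A$ normalized by $C$ is called \emph{adapted} if $CA$ is subordinate. We then put $\xi_A=\LL_{CA}|_A$. This local system is invariant under conjugation by $CA$, and it is the restriction of $\LL_H$ for any subordinate $H\supset A$. If $A$ is any connected unipotent subgroup normalized by $C$, then $A_+$ and $A_-$ are adapted, because $\pr$ is a homomorphism on $CA_\pm$. In the same way $CG_+$ is subordinate.

\begin{lemma}\label{glue}
Let $H$ be subordinate and let $A$ be an adapted subgroup normalized by $H$. Then $H\cap A$ is connected. If $\xi_A$ is $H$-invariant, then $HA$ is subordinate.
\end{lemma}

\begin{proof}
Since $(H\cap A)_0=A_0$ is connected, the first claim follows from Lemma \ref{basic}(a). By Lang's theorem $(HA)^F=H^FA^F$. The characters on $H^F$ and $A^F$ are both $\chi\circ\pr$, so they agree on the intersection. If the second is $H^F$-invariant, then $ha\mapsto\chi(h)\chi(a)$ is a character of $(HA)^F$. Apply Lemma \ref{basic}(b).
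\end{proof}

\begin{lemma}\label{regular}
Let $Y$ be the inverse image of $G^\reg$ in $\tilde G_C$. Then $Y\to G^\reg$ is a Galois covering with group $W$, and $\dim\End\E=|W_\LL|$. For any connected solvable $H\supset C$, the natural map identifies $Y$ with the inverse image of $G^\reg$ in $\tilde G_H$. In particular $K_H|_{G^\reg}\simeq\E$ if $H$ is subordinate.
\end{lemma}

\begin{proof}
If $g_s\in S$ is regular, then $Z_G(g_s)^\circ=C$, and this group contains $g$ \cite[11.12]{Bo}. So the fibres of $Y\to G^\reg$ are free orbits of $W$, acting by $(g,xC)\mapsto(g,xn^{-1}C)$. The map is \'etale because $\mathrm{Ad}(c)-1$ is invertible on $\Lie G/\Lie C$ for $c\in C\cap G^\reg$. We have $\End\E=\bigoplus_w\Hom(w^*\tilde\LL_C|_Y,\tilde\LL_C|_Y)$. The summand for $w$ is a line if $w\in W_\LL$. Otherwise it is zero, as we see by restricting to $C\cap G^\reg$.

An element of $H\cap G^\reg$ is conjugate under $H$ into $C$, by an element which is unique modulo $N_H(S)=C$. So $Y$ maps bijectively onto the inverse image of $G^\reg$ in $\tilde G_H$. This map is an unramified bijection of smooth varieties, hence an isomorphism.
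\end{proof}

By a vector group we mean a group isomorphic to $\mathbb G_a^n$, that is, a connected commutative unipotent group killed by $p$. If $V$ is one, we choose coordinates and write $V^*$ for the dual space. The multiplicative local systems on $V$ are the $\LL_\psi(\langle b,v\rangle)$ with $b\in V^*$, and these are pairwise distinct. The next lemma is a form of Serre duality; compare \cite{BD}.

\begin{lemma}\label{orbit}
Let $A$ be adapted, put $\xi=\xi_A$, and let $N$ be a connected normal subgroup of $A$ such that $V=A/N$ is a vector group. Let $\Gamma\supset C$ be a connected subgroup which normalizes $A$ and $N$ and fixes $\xi|_N$. Then the stabilizer $\Gamma^\xi$ of $\xi$ is closed. Moreover there is a closed immersion of perfections $\varphi:\Gamma/\Gamma^\xi\to V^*$, with $\varphi(1)=0$, such that on $\Gamma\times A$
\begin{equation}\label{phi}
\xi(x^{-1}ax)\simeq\xi(a)\otimes\LL_\psi(\langle\varphi(x),\bar a\rangle).
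\end{equation}
Here $\bar a$ is the image of $a$ in $V$.
\end{lemma}

\begin{proof}
Put $\eta_b(a)=\xi(a)\otimes\LL_\psi(\langle b,\bar a\rangle)$ and $X=\Gamma\times V^*$. Consider the local system $\eta_b(x^{-1}ax)\otimes\xi(a)^{-1}$ on $X\times A$. For fixed $(x,b)$ its trace function is a character of $A^F$ trivial on $N^F$. So it is the pullback of a local system on $X\times V$ whose $p$-th power is trivial. As $X\times V$ is affine, the latter is $\LL_\psi(f)$ for a polynomial $f$ in $v$ whose coefficients are functions on $X$.

On the perfection of $X$ we may replace a term $cv^{pm}$ of $f$ by $c^{1/p}v^m$. So we may assume that no non-constant monomial of $f$ is a $p$-th power. We may also drop the constant term, because the local system is trivial on $X\times\{0\}$. At each point of $X$, the polynomial $f$ is a linear form plus some $h^p-h$. If $h$ were not constant, the monomials of top degree would be $p$-th powers. So $f$ is linear, say $f=\langle x\cdot b,v\rangle$.

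Thus $\Gamma$ acts on $V^*$, after perfection, and $\eta_b(x^{-1}ax)\simeq\eta_{x\cdot b}(a)$. The map $\varphi(x)=x\cdot0$ satisfies \eqref{phi}, and $\Gamma^\xi$ is the stabilizer of $0$. It remains to see that the orbit of $0$ is closed. The action on the perfect coordinate ring of $V^*$ is locally finite, so up to a Frobenius twist it comes from an ordinary action on an affine variety. Let $B\supset S$ be a Borel subgroup of $\Gamma$. Since $S$ fixes $0$, the orbit $B\cdot0$ is an orbit of a unipotent group, and it is closed by the Kostant--Rosenlicht theorem. Since $\Gamma/B$ is complete, $\Gamma\cdot0$ is closed too.
\end{proof}

\section{Exchange of subordinate subgroups}\label{sec:exchange}

\begin{prop}\label{exchange}
Let $H$ be subordinate, let $A$ be an adapted subgroup normalized by $H$, and put $\xi=\xi_A$. Suppose that $H$ contains a connected normal subgroup $N$ of $A$ such that $A/N$ is a vector group. Then $H'=H^\xi A$ is subordinate and $\dim H'\geq\dim H$. If equality holds, then $K_H\simeq K_{H'}$.
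\end{prop}

\begin{proof}
By Lemma \ref{glue} we may enlarge $N$ to $H\cap A$. Put $V=A/N$, $n=\dim V$ and $J=H^\xi$. Since $\xi|_N=\LL_H|_N$ is $H$-invariant, Lemma \ref{orbit} gives a closed immersion $\varphi:H/J\to V^*$. The group $J$ contains $C$, so it is connected by Lemma \ref{basic}(a), and $H'=JA$ is subordinate by Lemma \ref{glue}. As $J\cap A=N$, we have
\[
\dim H'-\dim H=n-\dim H/J\geq0 .
\]

Suppose that equality holds, so that $\varphi$ is an isomorphism. Put $Q=HA$. Since $\LL_H$ and $\xi$ agree on the connected group $N$, there is a local system $\MM$ on $Q$ with $\MM(ha)\simeq\LL_H(h)\otimes\xi(a)$. It restricts to $\LL_H$ on $H$ and to $\LL_{H'}$ on $H'$. It is constant on the orbits of $J$ in the sense that $y\mapsto\MM(y^{-1}hay)$ is constant on $J$. So $\MM(x^{-1}gx)$ descends to a local system $\tilde\MM$ on
\[
X=\{(g,xJ)\mid x^{-1}gx\in Q\}.
\]
We compute its direct image with compact support on $G$ in two ways. Write $x^{-1}gx=ha$ with $h\in H$ and $a\in A$.

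First project $X$ to $\{(g,xH)\mid x^{-1}gx\in Q\}$. This map is smooth with fibre $H/J\simeq V^*$. On the fibre over $(g,xH)$ the local system is, up to a constant factor,
\[
y\longmapsto\MM(y^{-1}hay)\simeq\LL_\psi(\langle\varphi(y),\bar a\rangle)\qquad(y\in H).
\]
Its cohomology with compact support vanishes unless $\bar a=0$, that is, unless $(g,xH)\in\tilde G_H$. Over $\tilde G_H$ the local system $\tilde\MM$ is the pullback of $\tilde\LL_H$. So the direct image on $G$ is $K_H[-2n]$.

Next project $X$ to $\{(g,xH')\mid x^{-1}gx\in Q\}$. This map is smooth with fibre $H'/J\simeq V$. For $y\in A$ we have $y^{-1}hay=h\cdot(h^{-1}y^{-1}h)\,a\,y$. So on the fibre the local system is, up to a constant factor,
\[
y\longmapsto\xi(h^{-1}yh)^{-1}\otimes\xi(y)\simeq\LL_\psi(-\langle\varphi(h),\bar y\rangle).
\]
Its cohomology with compact support vanishes unless $h\in J$, that is, unless $(g,xH')\in\tilde G_{H'}$. As before, the direct image on $G$ is $K_{H'}[-2n]$.
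\end{proof}

\section{Induction from a stabilizer}\label{sec:fourier}

Let $H$ be subordinate and let $G'\supset H$ be a connected subgroup. The direct image of $\tilde\LL_H$ along $\tilde G_H\to\tilde G_{G'}$ pulls back to $\Ql\boxtimes K_H^{G'}$ under the smooth map
\[
G\times G'\to\tilde G_{G'},\qquad(x,g')\mapsto(xg'x^{-1},xG').
\]
This map is surjective with connected fibres. Hence
\begin{equation}\label{trans}
\text{\parbox{0.8\textwidth}{if $K_H^{G'}[\dim G']$ is an IC complex, then so is the direct image with compact support of $\tilde\LL_H[d]$ on $\tilde G_{G'}$.}}
\end{equation}

\begin{prop}\label{fourier}
Let $N\subset A$ be adapted normal subgroups of $G$ such that $V=A/N$ is a vector group and $\xi_N$ is $G$-invariant. Put $\xi=\xi_A$ and $G'=(G^\xi)^\circ$. Any subordinate subgroup $H\supset A$ lies in $G'$. If $K_H^{G'}[\dim G']$ is an IC complex, then so is $K_H^G[d]$.
\end{prop}

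\begin{proof}
We have $H\subset G'$ because $\xi=\LL_H|_A$. Factor $\pi$ as
\[
\tilde G_H\longrightarrow\tilde G_{G'}\longrightarrow X=\{(g,xG^\xi)\mid x^{-1}gx\in G'\}\xrightarrow{\ \rho\ }G .
\]
The middle map is finite and \'etale. By \eqref{trans}, the direct image $\FF$ of $\tilde\LL_H[d]$ on $X$ is an IC complex. Write $\FF=\bigoplus\FF_i$ with $\FF_i$ simple. The variety $X$ is irreducible of dimension $d$ and $\rho$ is dominant, so each $\rho_!\FF_i$ has non-zero generic stalk. By Lemma \ref{regular}, it is enough to show that $\rho_!\FF_i$ is a simple perverse sheaf.

Put $\bar G=G/A$. Since $\bar G$ is affine and $A$ is connected and unipotent, there is a section $\sigma:\bar G\to G$. Writing $g=a\sigma(y)$ identifies $G$ with $A\times\bar G$ and $X$ with $A\times X'$, where
\[
X'=\{(y,xG^\xi)\mid x^{-1}\sigma(y)x\in G'\}.
\]
The variety $\tilde G_H$ splits in the same way. By Lemma \ref{orbit}, $\varphi$ identifies $X'$ with a closed subset of $\bar G\times V^*$, and
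\[
\tilde\LL_H(a\sigma(y),xH)\simeq\xi(a)\otimes\LL_\psi(\langle\varphi(x),\bar a\rangle)\otimes\tilde\LL_H(\sigma(y),xH).
\]
By base change and the projection formula there is a complex $\FF'$ on $X'$ with
\[
\FF\simeq\xi(a)\otimes\LL_\psi(\langle\varphi(x),\bar a\rangle)\otimes\FF'(y,xG^\xi)[\dim A].
\]
Shifted pullback along a smooth surjection with connected fibres is $t$-exact, conservative and fully faithful on perverse sheaves, and it preserves simple objects \cite[4.2.4--4.2.6]{BBD}. So $\FF'$ is perverse and is a sum of simple summands $\FF_i'$ corresponding to the $\FF_i$. Regard $\FF_i'$ as a simple perverse sheaf on $\bar G\times V^*$, and let $\widehat{\FF}_i'$ be its Fourier--Deligne transform on $\bar G\times V$. Then
\[
\rho_!\FF_i\simeq\xi(a)\otimes\widehat{\FF}'_i(y,\bar a)[\dim N].
\]
The Fourier--Deligne transform is a $t$-exact equivalence \cite[1.2.2.1, 1.3.2.3]{La}, and $A\to V$ is smooth with fibre $N$. So the right side is a simple perverse sheaf.
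\end{proof}

\section{The Heisenberg case}\label{sec:heis}

Throughout this section we assume that
\begin{equation}\label{heis}
\text{$\xi_A$ is $G$-invariant for every adapted normal subgroup $A$ of $G$.}
\end{equation}
Let $N$ be an adapted normal subgroup of maximal dimension, and let $R\supset N$ be the unipotent radical of $G$. When $y^{-1}zyz^{-1}\in N^F$ we put $\beta(y,z)=\chi(y^{-1}zyz^{-1})$.

\begin{lemma}\label{pairing}
The quotient $V=R/N$ is a vector group and $R_0\subset N$. For large $q$, the function $\beta$ induces a perfect pairing on $V^F$.
\end{lemma}

\begin{proof}
Let $Z/N$ be the identity component of the group of central elements of $R/N$ killed by $p$. It is a vector group, and $Z$ is normal in $G$. Since $\xi_N$ is invariant, $\beta$ is multiplicative in each variable on $R^F\times Z^F$, and it is trivial when either variable lies in $N^F$.

Let $Z^\perp$ be the set of $y\in R$ for which the local system $z\mapsto\xi_N(y^{-1}zyz^{-1})$ on $Z$ is trivial. It is a normal subgroup of $G$ containing $N$. It is constructible, being the locus where the top direct image with compact support along $R\times Z\to R$ has non-zero stalk. Hence it is closed. It contains $R_0$. Indeed, for $y\in R_0^F$ the element $y^{-1}zyz^{-1}$ lies in $N_\pm^F$ if $z\in Z_\pm^F$, and is a commutator in $C^F$ if $z\in Z_0^F$.

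We claim that the normal subgroup $E=(Z\cap Z^\perp)^\circ$ is adapted. By Lemma \ref{glue}, $CE_-N$ is subordinate, so $E_-N$ is adapted. The group $CE_+$ normalizes $E_-N$, and it fixes $\xi_{E_-N}$ because $\beta$ is trivial on $E^F\times E^F$. By Lemma \ref{glue} again, $CE_+E_-N=CE$ is subordinate. This proves the claim, and so $E=N$ by the choice of $N$.

A non-trivial connected normal subgroup of $R/N$ meets $Z/N$ in positive dimension: take iterated commutators with $R/N$ and then iterated $p$-th powers. Hence $(Z^\perp)^\circ=N$. The connected group $R_0$ therefore lies in $N$, and Lemma \ref{basic}(a) gives $Z^\perp=N$. So $\beta$ embeds $(R/N)^F$ in the character group of $(Z/N)^F$. Comparing orders gives $R=Z$, and the pairing is perfect.
\end{proof}

\begin{prop}\label{heisprop}
Under \eqref{heis}, $K_H[d]$ is an IC complex for every polarization $H$.
\end{prop}

\begin{proof}
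Let $B$ be a Borel subgroup of $G$ containing $H$. Choose $\mu$ in the chamber of $B/R$, so that $B=CG_+R$. Put
\[
H_1=CG_+N,\qquad A=R_+N,\qquad\xi=\xi_A .
\]
By Lemma \ref{glue}, $H_1$ is subordinate, so $A$ is adapted. Since $R/N$ is commutative, $A$ is normal in $B=H_1R$.

\emph{Step 1: reduction to $H=H_1$.} An element $y\in R^F$ fixes $\xi$ if and only if $\beta(y,\cdot)$ is trivial on $A^F$. We have $R=AR_-$, and $A$ fixes $\xi$. If $y\in R_-^F$, then $\beta(y,\cdot)$ is trivial on $R_-^F$, since the commutators lie in $N_-^F$. So if such a $y$ fixes $\xi$, then $\beta(y,\cdot)$ is trivial on $R^F$ and $y\in N$. We conclude that
\begin{equation}\label{lag}
B^\xi=H_1,\qquad (A^F/N^F)^\perp=A^F/N^F\ \text{ in }V^F.
\end{equation}
By Lemma \ref{glue} and maximality, $H$ contains $N$. So Proposition \ref{exchange} applies to $H$ and $A$, and gives
\[
\dim H\leq\dim H^\xi A\leq\dim H_1\leq\dim H .
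\]
Hence $H^\xi A=H_1$ and $K_H\simeq K_{H_1}$. From now on $H=H_1$.

\emph{Step 2: semisimplicity and duality.} Apply Proposition \ref{fourier} to the group $B$. By \eqref{lag} the stabilizer is $H$, and $K_H^H=\LL_H$. So $K_H^B[\dim B]$ is an IC complex. By \eqref{trans} and Lemma \ref{regular}, the direct image of $\tilde\LL_H[d]$ on $\tilde G_B$ is $\IC(\tilde G_B,\tilde\LL_C|_Y)$. The same holds for $\LL^{-1}$, with the same subgroups. The map $\tilde G_B\to G$ is proper. So $K=K_H[d]$ is semisimple by the decomposition theorem \cite{BBD}, and its Verdier dual is $\mathbb DK\simeq\pi_!\tilde\LL_H^{-1}[d]$.

\emph{Step 3: $\dim\End K\leq|W_\LL|$.} By duality and the K\"unneth formula,
\[
(\End K)^*\simeq H_c^0(G,K\otimes\mathbb DK)\simeq H_c^{2d}(\Sigma,\tilde\LL_H\boxtimes\tilde\LL_H^{-1}),\qquad\Sigma=\tilde G_H\times_G\tilde G_H .
\]
Project $\Sigma$ to $G/H\times G/H$. The fibre over $(H,gH)$ is the group $H\cap gHg^{-1}$, with the local system $\LL_H(h)\otimes\LL_H(g^{-1}hg)^{-1}$. Its cohomology with compact support vanishes unless this multiplicative local system is trivial on the identity component. We claim that triviality forces $g\in HnH$, with $n\in N_G(S)$ representing an element of $W_\LL$.

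By the Bruhat decomposition and $B=HR$, we may assume $g=yn$ with $y\in R$ and $n\in N_G(S)$. Put $A'=nAn^{-1}$ and $A''=A\cap A'$. Both $A$ and $A'$ are normal in $R$, so $A''\subset H\cap gHg^{-1}$. The group $A''$ is connected by Lemma \ref{basic}(a), as $A''_0=R_0$. The characters $\chi(a)$ and $\chi(n^{-1}an)$ of $A''^F$ agree. Indeed, both are trivial on $(A''_\pm)^F$ by Lemma \ref{basic}(b), and they agree on $R_0^F\subset N^F$ by \eqref{heis}. Hence
\[
\chi(g^{-1}ag)=\beta(y,a)\chi(a)\qquad(a\in A''^F).
\]
So triviality makes $y$ orthogonal to $A''^F$. By \eqref{lag}, the images of $A^F$ and $A'^F$ in $V^F$ are their own orthogonals. The orthogonal of their intersection is therefore their sum. Thus $y\in AA'$ and $g\in HnH$. For $g=n$ the fibre contains $C$, so triviality gives $nC\in W_\LL$. This proves the claim.

Consequently at most $|W_\LL|$ orbits of $G$ on $G/H\times G/H$ contribute to the cohomology of $\Sigma$. The group $H\cap nHn^{-1}$ is connected by Lemma \ref{basic}(a). So the inverse image in $\Sigma$ of each of these orbits is irreducible of dimension $d$, and its $H_c^{2d}$ has dimension at most $1$. The bound follows from the long exact sequences.

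\emph{Step 4.} By Step 2 and Lemma \ref{regular}, $K\simeq\IC(G,\E)\oplus K'$ for some $K'$. The first summand already has an endomorphism algebra of dimension $|W_\LL|$. So $K'=0$ by Step 3.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(a) By Lemma \ref{regular} it suffices to show that $K_H[d]$ is an IC complex. We use induction on $d$. If \eqref{heis} holds, we apply Proposition \ref{heisprop}.

Otherwise choose an adapted normal subgroup $A$ of minimal dimension such that $\xi=\xi_A$ is not $G$-invariant. Let $N$ be generated by the commutators and the $p$-th powers in $A$. It is a proper connected subgroup of $A$, normal in $G$ and adapted, and $A/N$ is a vector group. By minimality $\xi_N$ is $G$-invariant. So $HN$ is subordinate by Lemma \ref{glue}, whence $N\subset H$.

By Proposition \ref{exchange}, $H'=H^\xi A$ is a polarization with $K_H\simeq K_{H'}$. It lies in $G'=(G^\xi)^\circ$, which has smaller dimension than $G$ and has Cartan subgroup $C$. It is also a polarization in $G'$. By induction $K_{H'}^{G'}[\dim G']$ is an IC complex, and by Proposition \ref{fourier} so is $K_{H'}[d]$.

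(b) Let $H$ be subordinate and $B\supset H$ a Borel subgroup. If $s\in S$ is central in $G$, for instance $s=1$, then the stalk of $K_H$ at $s$ is $H_c^*(G/H)$. The map $G/H\to G/B$ is smooth. Its fibre $B/H$ is homogeneous under a connected unipotent group, so it is an affine space. Since $G/B$ is complete,
\begin{equation}\label{stalk}
\text{the lowest non-zero degree of $(K_H)_s$ is $2(\dim B-\dim H)$.}
\end{equation}
Let $H_1$ be a polarization. If $K_H$ is semisimple, then by Lemma \ref{regular} it has $\IC(G,\E)[-d]\simeq K_{H_1}$ as a direct summand. Then \eqref{stalk} gives $\dim H\geq\dim H_1$, so $H$ is a polarization.
\end{proof}

\section{Reductive groups over truncated rings}

The dimension of a polarization can be computed in rank one, because of the following lemma. It holds for any $G$.

\begin{lemma}\label{central}
Let $S'\subset S$ be a subtorus and $M=Z_G(S')$. If $H$ is a polarization in $G$, then $H\cap M$ is a polarization in $M$.
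\end{lemma}

\begin{proof}
The group $H\cap M=Z_H(S')$ is connected, hence subordinate. Let $M'$ be the open set of $m\in M$ such that $\mathrm{Ad}(m)-1$ is invertible on $\Lie G/\Lie M$. It contains a point $s$ of $S'$. The conjugation map $G\times M'\to G$ is smooth and pulls $K_H$ back to $\Ql\boxtimes K_H|_{M'}$. So $K_H|_{M'}$ is semisimple by Theorem \ref{main}(a).

Let $m\in M'\cap xHx^{-1}$. A maximal torus of $xHx^{-1}$ containing $m_s$ lies in $Z_G(m_s)^\circ\subset M$. It is then a maximal torus of $M$, so it contains $S'$. Thus $xH\in(G/H)^{S'}$. Comparing tangent spaces shows that the $M$-orbits on this fixed locus are open, and hence also closed. One of them is $M/(H\cap M)$. It follows that $K^M_{H\cap M}|_{M'}$ is a direct summand of $K_H|_{M'}$, and so is semisimple.

Let $H_1$ be a polarization in $M$. By Theorem \ref{main}(a) and Lemma \ref{regular}, $K^M_{H_1}|_{M'}$ is a direct summand of $K^M_{H\cap M}|_{M'}$. Applying \eqref{stalk} at the central element $s$ of $M$ gives $\dim(H\cap M)\geq\dim H_1$.
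\end{proof}

Now let $G=G_r$, and take $\mu$ dominant for $\bB$. For $\alpha\in\Phi^+$ let $M_\alpha$ be the centralizer in $G_r$ of $(\ker\alpha|_S)^\circ$. It is generated by $T_r$ and the root subgroups $u_{\pm\alpha}(\OO_r)$. We normalize these so that, whenever $xy\in\e\OO_r$,
\begin{equation}\label{sl2}
u_\alpha(x)u_{-\alpha}(y)=u_{-\alpha}\Bigl(\frac{y}{1+xy}\Bigr)\,\alpha^\vee(1+xy)\,u_\alpha\Bigl(\frac{x}{1+xy}\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{jet}]
(a) Every non-zero weight of $S$ on $\Lie G_r$ is a multiple of a root. So for a subordinate $H$ we have
\[
\codim_{G_r}H=\sum_{\alpha\in\Phi^+}\codim_{M_\alpha}(H\cap M_\alpha).
\]
By Lemma \ref{central} it suffices to show that polarizations in $M_\alpha$ have codimension $c=c_\alpha$.

If $a,b\geq0$ and $a+b=c$, then \eqref{sl2} shows that
\[
H_\alpha(a,b)=u_{-\alpha}(\e^b\OO_r)\,T_r\,u_\alpha(\e^a\OO_r)
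\]
is a connected solvable group on which $\chi\circ\pr$ is multiplicative. It is therefore subordinate, of codimension $c$ in $M_\alpha$.

Conversely let $H\subset M_\alpha$ be subordinate, and write $H_\pm=u_{\pm\alpha}(P_\pm)$. The subgroups $P_\pm\subset\OO_r$ are stable under multiplication by Teichm\"uller lifts $[t]$. So $\dim P_\pm$ is the number of valuations taken by the non-zero elements of $P_\pm$. It is enough to show that no $x\in P_+$ and $y\in P_-$ have valuations with sum $c-1$, since then at least $c$ valuations are missing in all.

If $c=1$, such a pair would put two opposite root subgroups in the image of $H$ in $\bG(\kk)$, and $H$ would not be solvable. If $c\geq2$, apply $\chi$ to \eqref{sl2} with $[t]x$ in place of $x$. For large $q$ this gives $\chi(\alpha^\vee(1+[t]xy))=1$ for all $t\in\F_q$. So $(\alpha^\vee)^*\LL$ is trivial on $1+\e^{c-1}\OO_r$, contrary to the definition of $c$.

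(b) On both $B_r$ and $I_r$ the map $\pr$ is a homomorphism. For $I_r$ this holds because $G_r^{\lfloor r/2\rfloor}$ and $G_r^{\lceil r/2\rceil}$ commute. So both groups are subordinate, of codimension $r|\Phi^+|$. By (a), each is a polarization if and only if $\LL$ is generic. By Theorem \ref{main}, conditions (i), (iii) and (iv) are equivalent and imply (ii).

Assume (ii). Write $\bG$ also for its special fibre, and let $\g\supset\bb$ be the Lie algebras of $\bG$ and $\bB$ over $\kk$. Identify $G_r^{r-1}\subset I_r$ with $\g$. The restriction of $\LL_{I_r}$ to $\g$ is $\LL_\psi(\lambda)$ for some $\lambda\in\g^*$ vanishing on the root spaces. Up to shifts, $K_{I_r}|_\g$ and $K_{B_r}|_\g$ are the Fourier--Deligne transforms of the direct images with compact support of $\Ql$ under the respective maps
\[
G_r/I_r\to\g^*,\ \ xI_r\mapsto x\lambda,\qquad
\{(\eta,xB_r)\mid\eta\in x(\lambda+\bb^\perp)\}\to\g^*,\ \ (\eta,xB_r)\mapsto\eta .
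\]
Such a direct image has non-zero stalk exactly at the points of the image of the map. So (ii) gives $\lambda+\bb^\perp\subset\bG\lambda$.

Suppose $c_\alpha<r$ for some $\alpha\in\Phi^+$. Then $\lambda$ vanishes on the image of $d\alpha^\vee$. So its reduced stabilizer $\bG_\lambda$ contains $\bT$ and both root subgroups for $\pm\alpha$. The tangent space of $\bG/\bG_\lambda$ at the base point then has fewer than $|\Phi^+|$ positive weights. Hence the set of points contracted to the base point by $\mu$ has dimension less than $|\Phi^+|$. But $\bG/\bG_\lambda\to\bG\lambda$ is finite and bijective, and $\mu$ contracts the set $\lambda+\bb^\perp$, of dimension $|\Phi^+|$, to $\lambda$. This contradiction proves (i).
\end{proof}

For non-generic $\LL$, polarizations can be recognized one root at a time.

\begin{cor}\label{roche}
Let $H\supset T_r$ be a connected solvable subgroup of $G_r$. Suppose that for each $\alpha\in\Phi^+$ we have $H\cap M_\alpha=H_\alpha(a_\alpha,b_\alpha)$ with $a_\alpha+b_\alpha=c_\alpha$. Then $H$ is a polarization.
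\end{cor}

\begin{proof}
Let $H'$ be a polarization in the group $H$. By Lemma \ref{central}, $H'\cap M_\alpha$ is a polarization in $H\cap M_\alpha$. The latter group is itself subordinate, so it lies in $H'$. Hence $H'=H$ by dimension, and $H$ is subordinate. Now apply Theorem \ref{jet}(a).
\end{proof}

The choice $a_\alpha=\lfloor c_\alpha/2\rfloor$, $b_\alpha=\lceil c_\alpha/2\rceil$ gives $I_r$ when $\LL$ is generic. In general it gives the subgroups which Roche \cite{Ro} used under restrictions on $p$. According to \cite[Section 4]{LNY}, this choice defines a group for every $p$.

\section{Equality of characters}

We return to an arbitrary connected group $G$ and give it an $\F_q$-structure, with no condition on $q$.

\begin{theorem}
Suppose that $C$, $\LL$ and two polarizations $H,H'$ are defined over $\F_q$. Then the character $\chi$ of $C^F$ extends to $H^F$ and to $H'^F$ as the trace function of $\LL_H$ and of $\LL_{H'}$, and
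\[
\Ind_{H^F}^{G^F}\chi=\Ind_{H'^F}^{G^F}\chi .
\]
\end{theorem}

\begin{proof}
The extensions $\LL_H$ and $\LL_{H'}$ are unique, hence defined over $\F_q$. By Lang's theorem and the trace formula, the two sides are the trace functions of $K_H$ and $K_{H'}$. The isomorphism of these complexes over $G^\reg$ given by Lemma \ref{regular} commutes with Frobenius. By Theorem \ref{main}(a) it extends uniquely to $G$, so the extension commutes with Frobenius as well.
\end{proof}

For generic $\LL$, the case $H=B_r$, $H'=I_r$ is the character identity of \cite{Kim}, now for all $p$. When no polarization is defined over $\F_q$, the complex $\IC(G,\E)$ still has a trace function, but we do not identify it here. For Moy--Prasad quotients with $p$ good and $q$ large, this is done in \cite{BC,INY,Yu}.

\end{document}
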